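\documentclass[11pt]{article}
\usepackage[totalwidth=480pt,totalheight=650pt]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\pdS}{p\mathrm{dS}}
\newcommand{\pAdS}{p\mathrm{AdS}}

\title{(A)dS spaces of arbitrary dimension and signature\\ over $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chordal distance $D(X,Y)$ on a quadric over $\Qp$ is shown to be the inverse of the distance between a reference subgraph and the nearest line connecting $X$ and $Y$, for every prime, dimension and signature. This was known for three Euclidean spaces of dimension at most two, with $p\equiv3\pmod4$. The reference subgraph is always the fixed set of the antipodal map. For the sphere $\pdS_2$, which had been left open, it is a copy of the Bruhat--Tits tree $\T_p$ inside $\T_{p^2}$. Conversely, the boundary of a tree of maximal degree $\Delta$, with any reference subtree, embeds isometrically into a quadric. The least dimension of this quadric is $((p-1)!\,(\Delta-1))^{1/(p-1)}$, with an error of at most $p$. In particular $\pAdS_m$ has an embedding for every $m$. The dimension needed grows exponentially with $m$, and for $m\geq3$ every embedding is nowhere differentiable.
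\end{abstract}

\section{Introduction}

If the laws of physics do not depend on the number field, as proposed in~\cite{Volovich}, then the basic spacetimes should have counterparts over the $p$-adic numbers $\Qp$. In the $p$-adic AdS/CFT correspondence~\cite{Gubser,Heydeman} the role of anti-de Sitter space is usually played by the Bruhat--Tits tree $\T_p$. A continuous space $\pAdS_m$ with a chordal distance is also introduced in~\cite{Gubser}, and it is asked in~\cite{QuGao} whether $\pAdS_2$ can be embedded into a space of higher dimension. Other $p$-adic hyperbolic spaces are studied in~\cite{Guilloux,Bhowmick}, and a Lorentzian model based on trees is proposed in~\cite{Stoica}.

The closest work to ours is that of Qu~\cite{Qu21}. For $p\equiv3\pmod4$, it realizes $\pAdS_2$ as a quadric and defines the sphere $\pdS_2$. It also introduces a distance $d_\Omega$ on the boundary of a tree, depending on a reference subgraph $\Omega$, and finds that the chordal distances of $\pdS_1$, $\pAdS_1$ and $\pAdS_2$ are of this kind. The existence of a reference subgraph for $\pdS_2$ and the non-Euclidean cases are left open. The recent paper~\cite{Qu26} builds a gravitational theory from subgraphs of $\T_{p^2}$, but does not return to the quadrics. Here we prove that every quadric has a reference subgraph, and that every reference subtree in a tree of bounded degree can be realized inside a quadric.

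Section~\ref{sec:norms} fixes the notation and proves the facts on $p$-adic norms that we need. Section~\ref{sec:graph} attaches a graph $\Gamma$ to each quadric and extends $d_\Omega$ to it. In section~\ref{sec:ads}, we prove the first main result~\eqref{main1} and then work out all cases in which $\Gamma$ is a tree, including $\pdS_2$. Section~\ref{sec:embed} contains the second main result~\eqref{main2}, the embedding of an arbitrary tree boundary, with its application to $\pAdS_m$. Section~\ref{sec:sum} collects the results and some remaining questions.

\section{Quadrics and norms over $\Qp$}\label{sec:norms}

Throughout, $p$ is any prime and $|\cdot|$ is the $p$-adic absolute value. For a quadratic form $Q$ we write $B(u,w)=Q(u+w)-Q(u)-Q(w)$. A vector $w\neq0$ is null if $Q(w)=0$, and $Q$ is anisotropic if there is no null vector. Standard facts on quadratic forms can be found in~\cite{Lam,Serre}.

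Let $Q$ be nondegenerate on a space $V$ of dimension $n+1\geq2$ over $\Qp$. After dividing $Q$ by $c\neq0$, a nonempty quadric $Q(X)=c$ and its chordal distance take the form
\begin{gather}
M:~Q(X)=1~,\qquad D^2(X,Y):=\left|\tfrac14Q(X-Y)\right|~.
\end{gather}
The factor $1/4$ makes $D(X,-X)=1$. It matters only for $p=2$, so $D$ agrees with the distance of~\cite{Qu21}. The main examples are
\begin{gather}
\begin{aligned}
\pdS_n:&~~Q=X_0^2+\dots+X_n^2~,\\
\pAdS_2:&~~Q=X_2^2-X_0^2-X_1^2~,\\
\textrm{Lorentzian dS}_n:&~~Q=-X_0^2+X_1^2+\dots+X_n^2~,\\
\textrm{Lorentzian AdS}_n:&~~Q=X_0^2-X_1^2-\dots-X_{n-1}^2+X_n^2~.
\end{aligned}
\end{gather}

As in Dirac's description of conformal space~\cite{Dirac}, we add one orthogonal direction:
\begin{gather}
W=V\oplus\Qp e~,\quad Q(e)=-1~,\quad P_X:=X+e~,\\
Q(P_X)=0~,\quad B(P_X,e)=-2~,\quad B(P_X,P_Y)=-Q(X-Y)~.\label{P}
\end{gather}
Points of $M$ are thus the null directions of $W$ that are not orthogonal to $e$. If $w,w'$ are nonzero multiples of $P_X,P_Y$, then
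\begin{gather}\label{proj}
D^2(X,Y)=\frac{|B(w,w')|}{|B(w,e)|\,|B(w',e)|}~.
\end{gather}
The reflection $\sigma(w)=w+B(w,e)e$ sends $P_X$ to $-P_{-X}$, so it acts on $M$ as the antipodal map.

By a norm we mean an ultrametric norm whose nonzero values lie in $p^{\Z/2}$. A norm $\alpha$ on a nondegenerate quadratic space is called \emph{admissible} if
\begin{gather}
|Q(w)|\leq\alpha(w)^2~,\quad|B(u,w)|\leq\alpha(u)\alpha(w)\quad\textrm{for all }u,w~,\label{adm1}\\
|Q(w)|<\alpha(w)^2~\Rightarrow~|B(u,w)|=\alpha(u)\alpha(w)\quad\textrm{for some }u\neq0~.\label{adm2}
\end{gather}
Such norms are points of the Bruhat--Tits building of the orthogonal group~\cite{GI,BT}. The four properties below belong to that theory. We include proofs, valid also for $p=2$, so that no knowledge of buildings is required.

A hyperbolic pair $(f,g)$ consists of two null vectors with $B(f,g)=1$. Let $U$ be its orthogonal complement. Every vector is $w=\lambda f+\mu g+u$ with $\lambda=B(w,g)$, $\mu=B(w,f)$ and $u\in U$. Given a norm $\beta$ on $U$, put
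\begin{gather}\label{line}
\alpha_r(\lambda f+\mu g+u):=\max\{|\lambda|/r,~r|\mu|,~\beta(u)\}~,\qquad r\in p^{\Z/2}~.
\end{gather}

\medskip\noindent(N1) \emph{If $\beta$ is admissible, so is $\alpha_r$. Conversely, an admissible $\alpha$ with $\alpha(f)\alpha(g)=1$ equals $\alpha_r$, where $r=\alpha(g)$ and $\beta=\alpha|_U$ is admissible.}

Since $Q(w)=\lambda\mu+Q(u)$, the norm $\alpha_r$ satisfies \eqref{adm1}. If the maximum in \eqref{line} is attained by the first or second entry, \eqref{adm2} holds with $g$ or $f$ respectively. Otherwise $|\lambda\mu|<\beta(u)^2$, so $|Q(w)|<\alpha_r(w)^2$ implies $|Q(u)|<\beta(u)^2$, and we use \eqref{adm2} for $\beta$. For the converse, \eqref{adm1} gives $\alpha(\lambda f),\alpha(\mu g)\leq\alpha(w)$. Hence $\alpha(u)\leq\alpha(w)$, and \eqref{line} follows. Projection to $U$ does not increase $\alpha$ and does not change pairings with $U$, so $\beta$ inherits \eqref{adm2}.

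\medskip\noindent(N2) \emph{If $\alpha$ is admissible and $|Q(w)|<\alpha(w)^2$, there is a hyperbolic pair with}
\begin{gather}
w=f+Q(w)g~,\qquad\alpha(f)=\alpha(w)=1/\alpha(g)~.
\end{gather}

By \eqref{adm2}, choose $u$ with $B(u,w)=1$ and $\alpha(u)=1/\alpha(w)$. Then $|Q(u)Q(w)|<1$, so by Hensel's lemma
\begin{gather}\label{hensel}
Q(u+tw)=Q(u)+t+t^2Q(w)=0
\end{gather}
has a root with $|t|=|Q(u)|$. We have $\alpha(tw)\leq\alpha(u)$, and $B(u+tw,w)=1+2tQ(w)$ is a unit. Dividing $u+tw$ by this unit gives a null vector $g$ with $B(g,w)=1$ and $\alpha(g)\leq1/\alpha(w)$. Equality holds by \eqref{adm1}. The vector $f=w-Q(w)g$ is null, and $\alpha(f)=\alpha(w)$ because $\alpha(Q(w)g)<\alpha(w)$.

\medskip\noindent(N3) \emph{An anisotropic space has exactly one admissible norm, namely $|Q|^{1/2}$.}

If $|B(u,w)|^2>|Q(u)Q(w)|$, then $u,w$ are independent, and after rescaling to $B(u,w)=1$ equation \eqref{hensel} produces a null vector. So this never happens, and $|Q|^{1/2}$ is an admissible norm. Uniqueness follows from (N2).

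\medskip\noindent(N4) \emph{Let $\rho\in p^{\Z/2}$ and $|Q(w)|\leq\rho^2$. Then $\alpha(w)\leq\rho$ for some admissible $\alpha$.}

Every nondegenerate space is an orthogonal sum of hyperbolic planes and an anisotropic space, so an admissible $\alpha$ exists by (N1) and (N3). Suppose that $\alpha(w)>\rho$. With the pair given by (N2), $\alpha$ is the member $r=1/\alpha(w)$ of a family \eqref{line}, and
\begin{gather}\label{descent}
\alpha_r(w)=\max\{1/r,~r|Q(w)|\}=1/r\qquad\textrm{for }r\leq1/\rho~.
\end{gather}
Take $r=1/\rho$.

\section{Distances on the boundary of $\Gamma$}\label{sec:graph}

Firstly, we define a graph $\Gamma$. Its vertices are the admissible norms on $W$. A \emph{line} is a family $(\alpha_r)$ as in \eqref{line}, for a hyperbolic pair $(f,g)$ and an admissible $\beta$. Two consecutive vertices of a line are joined by an edge of length $1/2$, and $d(\alpha,\alpha')$ is the length of a shortest path. Along an edge, the norm of a vector changes at most by a factor $p^{1/2}$. Therefore
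\begin{gather}\label{lip}
\log_p\alpha(w)-\log_p\alpha'(w)\leq d(\alpha,\alpha')\qquad\textrm{for all }w\neq0~,
\end{gather}
and lines are geodesics. We say that the line connects the null directions of $g$ and $f$, since these are the only vectors whose norms tend to zero as $r\to0$ and $r\to\infty$. In this way $M$ is a part of the boundary of $\Gamma$.

Secondly, the distance between a line $\ell$ and a nonempty subgraph $\Omega$ is defined as in~\cite{Qu21}, with edges counted by their lengths:
\begin{gather}\label{dline}
\log_pd(\ell,\Omega):=\left\{
\begin{aligned}
&\min_{a\in\ell,\,b\in\Omega}d(a,b)~,&&\textrm{if $\ell$ and $\Omega$ share no edge}~,\\
&-\tfrac12(\textrm{total length of the shared edges})~,&&\textrm{otherwise}~.
\end{aligned}\right.
\end{gather}
When $\Gamma$ is not a tree, two boundary points can be connected by many lines or by none. We take the nearest line:
\begin{gather}\label{dOmega}
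d_\Omega(X,Y):=\sup_{\ell\textrm{ connecting }X,Y}\frac1{d(\ell,\Omega)}~,
\end{gather}
with $d_\Omega(X,Y)=0$ if there is no line. On a tree this is the definition of~\cite{Qu21}.

Finally, we choose the reference subgraph. Let $\Omega_\sigma$ consist of the vertices fixed by the antipodal map, $\alpha\circ\sigma=\alpha$, and of all edges between them. For every vertex $\alpha$ we claim that
\begin{gather}\label{height}
\min_{\alpha'\in\Omega_\sigma}d(\alpha,\alpha')=\log_p\alpha(e)~.
\end{gather}
Note that $\alpha(e)\geq1$ by \eqref{adm1}. If $\alpha(e)=1$, then $\alpha(\sigma w)\leq\max\{\alpha(w),|B(w,e)|\}=\alpha(w)$, and $\sigma^2=1$ shows that $\alpha$ is fixed. If $\alpha(e)>1$, then (N2) gives $e=f-g$ with $\alpha(f)>\alpha(g)$, and $\sigma g=f$ shows that $\alpha$ is not fixed. Hence $\Omega_\sigma$ is given by $\alpha(e)=1$. Now ``$\geq$'' in \eqref{height} follows from \eqref{lip}, and ``$\leq$'' follows from \eqref{descent} with $w=e$ and $\rho=1$.

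Related objects occur in number theory. Sets of maximal lattices containing given vectors are computed for ternary forms in~\cite{Arenas}. For the norm of a self-dual lattice, the right side of \eqref{height} is, up to normalization, the isotropy level of~\cite{DGL}. Also, $D^4$ is the cross ratio of the points $X,Y,-X,-Y$, and cross ratios on buildings are studied in~\cite{Beyrer}.

\section{$\textrm{(A)dS}_n$ over $\Qp$ and the Euclidean cases}\label{sec:ads}

The first main result is that, \emph{for every prime $p$, every quadric $M$ and all $X,Y\in M$,}
\begin{gather}\label{main1}
D(X,Y)=d_{\Omega_\sigma}(X,Y)~,
\end{gather}
\emph{and every subgraph $\Omega$ of $\Gamma$ with $D=d_\Omega$ is contained in $\Omega_\sigma$.}

To prove \eqref{main1}, put $s=Q(X-Y)$ and $D=D(X,Y)$. If $s=0$, then $P_X$ and $P_Y$ are orthogonal, no line connects them, and both sides vanish. If $s\neq0$, then by \eqref{P} the vectors $f=-P_X/2$ and $g=2P_Y/s$ form a hyperbolic pair, and
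\begin{gather}
e=-\frac4sf+g+u~,\qquad u\in U~,\quad Q(u)=\frac4s-1~.
\end{gather}
Rescaling the pair only shifts the parameter $r$. So the lines connecting $X$ and $Y$ are labelled by the admissible norms $\beta$ on $U$, and on each of them
\begin{gather}\label{profile}
\alpha_r(e)=\max\left\{\frac1{rD^2},~r,~\beta(u)\right\}~.
\end{gather}
Suppose that $D\geq1$. The line misses $\Omega_\sigma$ if $\beta(u)>1$. If $\beta(u)\leq1$, it meets $\Omega_\sigma$ in the segment $D^{-2}\leq r\leq1$, whose length is $2\log_pD$. Such a $\beta$ exists by (N4), since $|Q(u)|\leq1$. Hence $d_{\Omega_\sigma}(X,Y)=D$. Suppose that $D<1$. Then \eqref{profile} is at least $1/D$. Since $|Q(u)|=D^{-2}$, (N4) gives a $\beta$ with $\beta(u)\leq1/D$, and the value $1/D$ is attained at $r=1/D$. By \eqref{height}, the smallest value of $d(\ell,\Omega_\sigma)$ is $1/D$. This proves \eqref{main1}.

For the second statement, suppose that $\Omega$ contains a vertex $\alpha$ with $h=\alpha(e)>1$. Write $e=f-g$ by (N2), so that $\alpha=\alpha_{1/h}$ in \eqref{line}. There is $y\in U$ with $\beta(y)^2=|Q(y)|\neq0$. Indeed, this is (N3) if $U$ is anisotropic. Otherwise (N2) gives a hyperbolic pair $(f_1,g_1)$ in $U$ with $\beta(f_1)\beta(g_1)=1$, and we take $y=f_1+\mu g_1$ with $|\mu|=\beta(f_1)^2$. Rescale $y$ so that $r:=\beta(y)\leq1/h$. The vector $g'=g+y-Q(y)f$ is null, and
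\begin{gather}
|B(g,e)|=|B(g',e)|=1~,\qquad|B(g,g')|=r^2=\alpha_r(g)\alpha_r(g')~.
\end{gather}
By \eqref{proj}, $g$ and $g'$ define points $X,Y\in M$ with $D(X,Y)=r$. By (N1), a line connecting them passes through $\alpha_r$. As $d(\alpha,\alpha_r)=-\log_p(hr)$, we get $d_\Omega(X,Y)\geq hr>D(X,Y)$. The proof is complete.

\medskip
Next we determine when a tree is enough. Fix $X_*\in M$, and let $q$ be the restriction of $Q$ to the tangent space $E=X_*^\perp\subset V$. By Witt's theorem $M$ is homogeneous, so the choice of $X_*$ does not matter. If $E$ has a null vector $v$, then $X_*$ and $X_*+v$ are distinct points of $M$ with $D=0$. No tree can represent such a space, since two distinct ends of a tree have $d_\Omega>0$. We call $M$ \emph{Euclidean} if $q$ is anisotropic. Over $\Qp$ this requires $n\leq4$~\cite{Serre}.

Let $M$ be Euclidean, and put $\|x\|=|q(x)|^{1/2}$ for $x\in E$. The null directions of $W$ are those of
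\begin{gather}
f=\frac{X_*-e}2~,\qquad g_x=\frac{X_*+e}2+x-q(x)f\quad(x\in E)~,
\end{gather}
and $B(f,g_x)=1$, $B(g_x,g_y)=-q(x-y)$. When $q(x)\neq-1$, the vector $g_x$ represents the point $X=(2x+(1-q(x))X_*)/(1+q(x))$, so $x$ is the stereographic coordinate. The complement of the pair $(f,g_x)$ consists of the vectors $v-B(x,v)f$ with $v\in E$, and it is anisotropic. So this pair has exactly one line, whose vertices we denote by $[x,r]$. Applying (N2) to $w=f$ shows that every vertex has this form. Decomposing $g_y$ and $e$ as in \eqref{line} gives
\begin{gather}\label{balls}
[x,r](g_y)=\max\left\{\frac{\|x-y\|^2}r,~r\right\}~,\qquad
[x,r](e)=\max\left\{\frac{|1+q(x)|}r,~r,~\|x\|\right\}~.
\end{gather}
By the first formula and (N1), $[x,r]=[y,r]$ exactly when $\|x-y\|\leq r$. So a vertex is a ball in $E$, labelled by its radius. Likewise, a vertex lies on the line connecting $g_x$ and $g_y$ exactly when $\alpha(g_x)\alpha(g_y)=\|x-y\|^2$. This says that the ball contains $x$ or $y$ and has radius at most $\|x-y\|$. Hence $\Gamma$ is the tree of balls, with edges from $[x,r]$ to $[x,p^{1/2}r]$. The second formula in \eqref{balls} gives, for all $p$,
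\begin{gather}\label{explicit}
\Omega_\sigma=\{[x,r]~:~|1+q(x)|\leq r\leq1\}~.
\end{gather}

For odd $p$ we can list the shapes. Write $q=q_0\oplus pq_1$, where $q_0,q_1$ are diagonal with unit coefficients. They are anisotropic modulo $p$, and their dimensions $n_0,n_1$ are at most $2$. Call $[x,r]$ integral if $r\in p^{\Z}$, and call the balls $[x+v,p^{-1/2}r]$ with $\|v\|\leq r$ its children. The children are labelled by $\Fp^{n_0}$ at an integral vertex and by $\Fp^{n_1}$ at the other vertices. Listing the degrees in this order, we have
\begin{gather}\label{shape}
\begin{aligned}
\Gamma:&~~(p^{n_0}+1,~p^{n_1}+1)~,\\
\Omega_\sigma:&~~\left\{
\begin{aligned}
&(p^{n_0-1}+1,~p^{n_1}+1)~,&&\textrm{if $q_0\equiv-1\!\!\pmod p$ is solvable}~,\\
&\textrm{the single vertex }[0,1]~,&&\textrm{otherwise}~.
\end{aligned}\right.
\end{aligned}
\end{gather}
To see this, start from $[0,1]$. Its children in $\Omega_\sigma$ are the solutions of $q_0\equiv-1$. There are none for $n_0=0$, none or two for $n_0=1$, and $p+1$ for $n_0=2$, where $q_0$ is the norm form of $\mathbb{F}_{p^2}$. Now let $[x,r]\in\Omega_\sigma$ with $r<1$. Then $\|x\|=1$ and $[x,p^{1/2}r]\in\Omega_\sigma$. Since $|q(v)|\leq r^2<r$, a child lies in $\Omega_\sigma$ exactly when
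\begin{gather}
|1+q(x)+B(x,v)|<r~.
\end{gather}
The left side is at most $r$, so the condition is automatic if $r\notin p^{\Z}$. If $r\in p^{\Z}$, it is one affine equation on $\Fp^{n_0}$. Its linear part is nonzero because $|B(x,x)|=1$, so it has $p^{n_0-1}$ solutions. This proves \eqref{shape}.

The numbers $n_0,n_1$ can be recovered from $D$, because $D=\|x-y\|$ on the set $\|x\|<1$, which is the ball $D(X_*,X)<1$. Also, $\Omega_\sigma$ is a single vertex exactly when $D$ is bounded. There are eight pairs $(n_0,n_1)\neq(0,0)$, and the three pairs with $n_0=1$ occur in both cases of \eqref{shape}. So \emph{for odd $p$ the Euclidean quadrics form exactly eleven isometry classes}.

Take $p\equiv3\pmod4$. When $n_1=0$ the non-integral vertices are just midpoints, and $\Gamma$ is $\T_{p^n}$ with edges of length one. The forms $q=x^2$, $-x^2$ and $-x_0^2-x_1^2$ give a vertex, a line and $\T_p$, which are the three results of~\cite{Qu21}. The form $q=x_0^2+x_1^2$ answers the question left there:
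\begin{gather}\label{ds2}
\pdS_2:~D=d_\Omega~,\quad\Omega\cong\T_p\textrm{ the subtree of $\T_{p^2}$ whose ends form the circle }x_0^2+x_1^2=-1~.
\end{gather}
In particular $\pdS_2$ and $\pAdS_2$ are isometric. An explicit isometry is
\begin{gather}
(X_0,X_1,X_2)\mapsto(\lambda X_0-\mu X_1,~\mu X_0+\lambda X_1,~X_2)~,\qquad\lambda,\mu\in\Qp~,\quad\lambda^2+\mu^2=-1~.
\end{gather}
In~\cite{Qu26} the name $\pdS_2$ is used for the boundary of $\T_{p^2}$ with a single reference vertex. By \eqref{shape}, that space is not isometric to any quadric. For $p=2$ the sphere behaves differently, since $1+x_0^2+x_1^2$ is never divisible by $4$. Here \eqref{explicit} consists of the three edges at the vertex $[(1,0),2^{-1/2}]$.

\section{Embeddings of boundaries of trees}\label{sec:embed}

We turn to the converse problem. Let $T$ be an infinite tree with edges of length one, and let $\Omega$ be a nonempty subtree. Let $S$ be the set of ends of $T$ that are not ends of $\Omega$, with the distance $d_\Omega$ of \eqref{dline} and \eqref{dOmega}. We assume that every edge of $T$ lies on a line connecting two points of $S$. Let $\Delta$ be the supremum of the degrees of $T$. An embedding is a map $\Phi$ from $S$ to a quadric $M$ with $D(\Phi(x),\Phi(y))=d_\Omega(x,y)$.

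The second main result is that \emph{an embedding exists if and only if $\Delta$ is finite, and then the least possible dimension $n_{\min}$ of $M$ satisfies}
\begin{gather}\label{main2}
\kappa-p\leq n_{\min}\leq\kappa+p~,\qquad\kappa:=\big((p-1)!\,(\Delta-1)\big)^{\frac1{p-1}}~.
\end{gather}

We use the following form of $d_\Omega$, which is the regularized distance of~\cite{Qu26}. For $x\in S$, let $\pi(x)$ be the last vertex of $\Omega$ on a ray from $\Omega$ to $x$. Let $h_x$ be the function on vertices that vanishes at $\pi(x)$ and drops by one at each step towards $x$. Then
\begin{gather}\label{buse}
d_\Omega^2(x,y)=p^{h_x(b)+h_y(b)}\qquad\textrm{for every vertex $b$ on the line }\overline{xy}~.
\end{gather}
Indeed, the exponent is constant along the line. If the line meets $\Omega$, it does so in the segment from $\pi(x)$ to $\pi(y)$, and we take $b=\pi(x)$. Otherwise we take the vertex of the line nearest to $\Omega$.

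Firstly, we prove the lower bound. Suppose that $S$ embeds into a quadric of dimension $n$. Take $x_1,\dots,x_N\in S$ in different branches at a vertex $b$, and form the matrix
\begin{gather}
G_{ij}=\tfrac14\,p^{h_{x_i}(b)+h_{x_j}(b)}B(P_{\Phi(x_i)},P_{\Phi(x_j)})~.
\end{gather}
Its diagonal vanishes, and its other entries are units by \eqref{P} and \eqref{buse}. Its rank is at most $\dim W=n+2$, also after reduction modulo $p$. We now apply the $p$-rank argument of Blokhuis and Moorhouse~\cite{BM}. Raising each entry to the power $p-1$ gives $J-I$ modulo $p$, where $J$ is the all-one matrix, and $J-I$ has rank at least $N-1$. On the other hand, its rank is at most the number of monomials of degree $p-1$ in $n+2$ variables. Hence
\begin{gather}
N-1\leq\binom{n+p}{p-1}\leq\frac{(n+p)^{p-1}}{(p-1)!}~.
\end{gather}
So $\Delta$ is finite and $n\geq\kappa-p$.

Secondly, for finite $\Delta$ we construct a quadratic space $F$ over $\Fp$, with nondegenerate $B$ and dimension $n\leq\kappa+p$, containing null vectors $\xi_1,\dots,\xi_\Delta$ of which no two are orthogonal. Such a set is called a partial ovoid, and the following examples are standard in the theory of set intersections modulo $p$ (compare~\cite{FW}). For $p=2$, take the even $n\in\{\Delta,\Delta+1\}$, the form $\sum_{i<j}x_ix_j$, and $\Delta$ of the basis vectors. The matrix of $B$ is $J-I$, whose square is $I$. For odd $p$, put $k=\lfloor\kappa\rfloor+p-1$. Then
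\begin{gather}
\binom k{p-1}\geq\frac{(\lfloor\kappa\rfloor+1)^{p-1}}{(p-1)!}>\Delta-1~,
\end{gather}
so a set of $k$ elements has distinct subsets $A_1,\dots,A_\Delta$ of size $p-1$. Modulo $p$, the matrix $1+\#(A_i\cap A_j)$ vanishes exactly on the diagonal and has rank at most $k+1\leq\kappa+p$. Use it as the matrix of $B$ on $\Fp^\Delta$. Let $F$ be the quotient by the radical, and let $\xi_i$ be the images of the basis vectors.

Lift the coefficients of the form on $F$ to $\Zp$, and add an orthogonal hyperbolic pair $(f_0,g_0)$. This gives a lattice $\Lambda$ on which $B$ has unit determinant. Put
\begin{gather}
W=\Lambda\otimes\Qp~,\qquad e=f_0-g_0~,\qquad V=e^\perp~.
\end{gather}
Then $Q(e)=-1$, and the quadric $M\subset V$ has dimension $n$ and contains $f_0+g_0$.

Thirdly, we attach to each vertex $a$ of $T$ a lattice $\Lambda_a\subset W$ isometric to $\Lambda$. Let $\alpha_a$ be the norm with unit ball $\Lambda_a$ and nonzero values in $p^{\Z}$. It is admissible. For each edge $ac$ there will be a hyperbolic pair $(f,g)$ in $\Lambda_a$, with orthogonal complement $\Lambda'$ in $\Lambda_a$, such that
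\begin{gather}\label{kneser}
\Lambda_a=\Zp f\oplus\Zp g\oplus\Lambda'~,\qquad\Lambda_c=\Zp\,p^{-1}f\oplus\Zp\,pg\oplus\Lambda'~.
\end{gather}
These are neighbors in the sense of Kneser~\cite{Kneser}. The relation is symmetric, with the pair $(pg,p^{-1}f)$ at $c$. The \emph{direction} of the edge at $a$ is the span of $f$ in $\Lambda_a/p\Lambda_a$, and its direction at $c$ is the span of $pg$ in $\Lambda_c/p\Lambda_c$. We require two conditions.
\begin{itemize}
\item[(A)] At every vertex, the directions of two different edges are not orthogonal.
\item[(B)] If $a\in\Omega$, then $e\in\Lambda_a$, and the direction of an edge at $a$ is orthogonal to $e$ exactly when the edge belongs to $\Omega$.
\end{itemize}
Choose a root in $\Omega$, give it the lattice $\Lambda$, and proceed outwards. At a vertex $a$, choose an isometry from $\Lambda/p\Lambda$ to $\Lambda_a/p\Lambda_a$. It should send $\xi_1$ into the direction of the edge already built, if there is one, and it should send $e$ to $e$ if $a\in\Omega$. Such a choice exists by Witt's theorem: when $B$ is nondegenerate, an isometry between subspaces extends to the whole space, in any characteristic~\cite{Taylor}. The two demands are compatible. If $a\in\Omega$ is not the root, then the edge already built comes from a vertex of $\Omega$, so its direction $pg$ satisfies $B(pg,e)\in p\Zp$.

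Number the edges at $a$, beginning with the one already built. Give the $i$-th edge the direction of the image of $\xi_i$, except that we use $\xi_i+f_0$ if $a$ lies in $\Omega$ and the edge does not. These vectors are null, and (A) and (B) hold at $a$. For each new edge $ac$, apply (N2) to a lift in $\Lambda_a$ of its vector. This gives a hyperbolic pair in $\Lambda_a$ whose $f$ has the required direction, and \eqref{kneser} defines $\Lambda_c$. If the edge belongs to $\Omega$, the coefficient $B(e,f)$ of $g$ in $e$ is divisible by $p$, so $e\in\Lambda_c$. The induction continues.

Finally, we construct $\Phi$. Say that $w\neq0$ \emph{points along} an edge at $a$ if $w$, rescaled to $\alpha_a(w)=1$, spans the direction of that edge modulo $p$. Suppose that it does, and let $ac$ be another edge at $a$. We claim that
\begin{gather}\label{prop}
\alpha_c(w)=p\,\alpha_a(w)~,\qquad\textrm{and $w$ points along $ca$ at $c$}~.
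\end{gather}
Indeed, write the rescaled vector as $w=\lambda f+\mu g+u$ in \eqref{kneser}. By (A), $\mu=B(w,f)$ is a unit. So $pw\equiv\mu\,pg$ modulo $p\Lambda_c$, which is \eqref{prop}.

Let $x\in S$, and let $a_0=\pi(x),a_1,\dots$ be the ray to $x$. Choose a null vector $w_j$ that points along $a_ja_{j+1}$ at $a_j$, normalized by $\alpha_{a_0}(w_j)=1$. Fix a vertex $b$. For large $j$, applying \eqref{prop} along the paths from $a_j$ to $b$ and to $a_0$ shows that $w_j$ points towards $x$ at $b$ and that $\alpha_b(w_j)=p^{h_x(b)}$. Both conditions are closed, and the set $\alpha_{a_0}=1$ is compact. So a limit point $w_x$ of the sequence is a null vector that satisfies them at every vertex $b$. Now (B) at $\pi(x)$, and (A) at a vertex $b$ of $\overline{xy}$, give
\begin{gather}
|B(w_x,e)|=1~,\qquad|B(w_x,w_y)|=\alpha_b(w_x)\alpha_b(w_y)=p^{h_x(b)+h_y(b)}~.
\end{gather}
Thus $w_x$ defines a point $\Phi(x)\in M$, and $\Phi$ is an embedding by \eqref{proj} and \eqref{buse}. This completes the proof of \eqref{main2}.

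\medskip
As an application, consider the space of~\cite{Gubser} in any dimension $m\geq2$:
\begin{gather}
\pAdS_m=\{z\in\Qp^m:z_0\neq0\}~,\qquad u_p(z,z')=\frac{|z-z'|_s^2}{|z_0z_0'|}~,
\end{gather}
where $|\cdot|_s$ is the maximum of the absolute values of the coordinates. Let $T=\T_{p^m}$ be the tree of balls for $|\cdot|_s$, and let $\Omega$ consist of the balls that meet the hyperplane $z_0=0$. On the ball of radius $r$ around $z$ we have $h_z=\log_p(r/|z_0|)$, so $d_\Omega^2=u_p$ by \eqref{buse}. Since $\Delta=p^m+1$, we obtain
\begin{gather}\label{adsm}
\pAdS_m:\quad-p\leq n_{\min}-\big((p-1)!\,p^m\big)^{\frac1{p-1}}\leq p~.
\end{gather}

The embedding of $\pAdS_2$ in~\cite{Qu21} is given by rational functions. In contrast, \emph{for $m\geq3$ no embedding of $\pAdS_m$ is differentiable at any point}. Suppose that $\Phi$ has a derivative $A:\Qp^m\to V$ at $z$. Divide $D^2(\Phi(z+tv),\Phi(z))=u_p(z+tv,z)$ by $|t|^2$ and let $t\to0$. This gives
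\begin{gather}
\left|\tfrac14z_0^2\,Q(Av)\right|=|v|_s^2\qquad\textrm{for all }v\in\Qp^m~.
\end{gather}
The quadratic form on the left therefore has coefficients in $\Zp$ and has no nontrivial zero modulo $p$. But every quadratic form in at least three variables over $\Fp$ has a nontrivial zero~\cite{Serre}. Hence $m\leq2$.

\section{Summary and discussion}\label{sec:sum}

Firstly, all quadrics over $\Qp$, Euclidean or not, obey the single formula
\begin{gather*}
\left|\tfrac14Q(X-Y)\right|^{1/2}=d_{\Omega_\sigma}(X,Y)~,
\end{gather*}
and the fixed set $\Omega_\sigma$ of the antipodal map is the largest subgraph with this property. Secondly, a tree represents the quadric exactly when the tangent form is anisotropic. The subgraph is then given by \eqref{explicit}, and for odd $p$ there are eleven such spaces up to isometry. For $p\equiv3\pmod4$, the spaces $\pdS_2$ and $\pAdS_2$ are the same one. Thirdly, the distances $d_\Omega$ on trees of bounded degree are all restrictions of chordal distances, and \eqref{main2} gives the dimension needed up to an error that does not depend on the tree. For $\pAdS_m$ and fixed $p$ this dimension is exponential in $m$, whereas over $\mathbb{R}$ the space $\mathrm{AdS}_m$ is itself a quadric.

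Several questions are not settled here. (i) We do not know the exact value of $n_{\min}$ inside the interval \eqref{main2}, which is wide when $p$ is large compared with $\Delta$. (ii) The distance $D$ forgets the class of $Q(X-Y)$ modulo squares, which is the analogue of the distinction between timelike and spacelike separations. It would be useful to find additional data on $\Gamma$ that record this class. (iii) The field theories of~\cite{QuGao,Qu26} might be extended to Lorentzian quadrics with the help of $\Omega_\sigma$. (iv) We have not compared $D$ with the constructions of~\cite{Guilloux,Bhowmick}.

\end{document}
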